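\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Sharp Hardy inequalities on Voronoi networks]
{Sharp discrete Hardy inequalities on arbitrary Voronoi networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{39A12, 26D15, 47B39, 65N08}
\keywords{Discrete Hardy inequality, sharp constant, Voronoi tessellation,
finite volume Laplacian, reciprocal edge field, log-convexity}

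\begin{abstract}
Every discrete set in $\R^d$ with bounded Voronoi cells carries a natural
Dirichlet energy, which on $\Z^d$ is the nearest-neighbor energy. We prove
that in $\R^3$ this energy always satisfies Hardy's inequality with the
Euclidean coefficient $1/4$. The pole may be any point of the set, and no
periodicity, separation or regularity is assumed. The coefficient is sharp
for each lattice, each Delone set and almost every Poisson sample. In every
dimension $d\geq4$ we compute the best coefficient valid for all sets. It is
$8/9$ for $d=4$ and is always smaller than the Euclidean one. For
$p$-energies with $1<p\leq2$ we find all pairs $(d,p)$ for which the
Euclidean coefficient is valid on every set. The proof decomposes the energy
exactly along rays, and then uses log-convexity to move the points onto each
ray.
\end{abstract}

\maketitle

\section{Introduction}

For $d\geq3$ and $f\in C_c^\infty(\R^d)$, Hardy's inequality reads
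\begin{equation}
\int_{\R^d}|\nabla f(z)|^2\dd z
\geq
\frac{(d-2)^2}{4}\int_{\R^d}\frac{|f(z)|^2}{|z|^2}\dd z .
\label{eq:continuous}
\end{equation}
Radial functions supported outside any given ball already show that the
coefficient cannot be increased. We ask what remains of
\eqref{eq:continuous} when $\R^d$ is replaced by an arbitrary discrete set.

A \emph{configuration} is a locally finite set $X\subset\R^d$ which contains
the origin and whose Voronoi cells
\[
V_x=\{z\in\R^d:|z-x|\leq|z-y|\text{ for all }y\in X\},\qquad x\in X,
\]
are bounded. For distinct $x,y\in X$, write $x\sim y$ if the face
$F_{xy}=V_x\cap V_y$ has positive $(d-1)$-dimensional measure $|F_{xy}|$. The
\emph{Voronoi network} of $X$ is this graph with the conductances
$|F_{xy}|/|x-y|$. Given a finitely supported $u:X\to\C$, let $\widetilde u$
be the function equal to $u(x)$ in the interior of $V_x$, and put
\begin{equation}
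\E_X(u)=\sum_{x\sim y}\frac{|F_{xy}|}{|x-y|}\,|u(x)-u(y)|^2,
\qquad
\HH_X(u)=\int_{\R^d}\frac{|\widetilde u(z)|^2}{|z|^2}\dd z .
\label{eq:energy}
\end{equation}
Sums over $x\sim y$ run over unordered pairs. The form $\E_X$ is the
random-lattice action of Christ, Friedberg and Lee \cite{CFL}, and also the
energy of the two-point finite volume scheme \cite{EGH}. On $\Z^d$ all
conductances are $1$. The face-centered cubic and hexagonal close packings
likewise give multiples of their nearest-neighbor energies. Define
\begin{equation}
\lambda(X)=\inf_{u\neq0}\frac{\E_X(u)}{\HH_X(u)},
\qquad
\Lambda_d=\inf_{X\subset\R^d}\lambda(X).
\label{eq:Lambda}
\end{equation}
Then $\Lambda_d$ is the best Hardy coefficient that is valid on all
configurations at once.

Earlier work on sharp constants concentrates on the cubic lattice. Hardy
inequalities on $\Z^d$ were established by Rozenblum and Solomyak \cite{RS}
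and by Kapitanski and Laptev \cite{KL}. Let $\lambda_d$ be the best
coefficient of the pointwise weight $|x|^{-2}$ on $\Z^d$, for functions
vanishing at the origin. Gupta \cite{Gupta2023} found that $\lambda_d$ grows
only linearly, and in fact $\lambda_d/d\to2$ \cite{Gupta2026,HuangYe}. Our
starting point is Alpay's theorem $\lambda_3=1/4$ \cite{Alpay1}, proved by
completing squares with a reciprocal edge field. Lizama \cite{Lizama1}
obtained this value independently, together with $\lambda_4=1$ and
$\lambda_d<(d-2)^2/4$ for $d\geq9$. Alpay \cite{Alpay2} then showed that the
Euclidean coefficient persists for $5\leq d\leq8$. Orthants and product
lattices are treated in \cite{Lizama2,Lizama3}. These arguments depend on the
coordinate structure of $\Z^d$. Alpay \cite{Alpay1} lists more general graphs
and nonlinear energies among the further problems. Lizama \cite{Lizama2} asks
which properties of a discretization decide whether the Euclidean constant
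survives.

On general graphs, Keller, Pinchover and Pogorzelski \cite{KPP} construct
optimal Hardy weights from the Green function, and Keller and Lemm
\cite{KellerLemm} study the inverse-square decay of these weights for
elliptic coefficients on $\Z^d$. That theory does not give the best constant
in front of a prescribed weight. Conforming finite elements inherit
\eqref{eq:continuous} by restriction; see \cite{DFIMPZ} for their constants.
This argument is unavailable for \eqref{eq:energy}, since $\widetilde u$ has
jumps. Poincar\'e and Sobolev inequalities for $\E_X$, without sharp
constants, are proved in \cite{EGH,GG} by summing the jumps of $\widetilde u$
along line segments. We borrow the idea of following lines from those works,
and the completion of squares from \cite{Alpay1}.

\section{Main results}

Let $\delta(z)=\operatorname{dist}(z,X)$. Since $0\in X$,
\begin{equation}
\delta(z)\leq|z|,\qquad\text{and}\qquad |x|\leq2|z|\quad\text{for }z\in V_x.
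\label{eq:basic}
\end{equation}
In particular, a bounded set meets only finitely many cells. Call $X$
\emph{asymptotically dense} if $\delta(z)=o(|z|)$ as $|z|\to\infty$. Lattices
and Delone sets have this property. So does, almost surely, a homogeneous
Poisson process with the origin added.

\begin{theorem}[Improved Hardy inequality in dimension three]
\label{thm:three}
For every configuration $X\subset\R^3$ and every finitely supported
$u:X\to\C$,
\begin{equation}
\E_X(u)-\frac14\int_{\R^3}\frac{|\widetilde u(z)|^2}{|z|^2}\dd z
\geq
\frac1{28}\int_{\R^3}\frac{\delta(z)^2}{|z|^4}\,|\widetilde u(z)|^2\dd z .
\label{eq:three}
\end{equation}
If $X$ is asymptotically dense, then $\lambda(X)=1/4$.
\end{theorem}

Three is the only dimension in which the Euclidean coefficient holds on every
configuration. In the other dimensions the loss can be computed exactly.

\begin{theorem}[Sharp constant in every dimension]
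\label{thm:all}
We have $\Lambda_3=1/4$. For $d\geq4$,
\begin{equation}
\Lambda_d=\frac{d-2}{2}-\frac{\alpha_d^2}{2^{d-2}},
\qquad
\alpha_d=\left(1+\sqrt{\frac{d-4+2^{3-d}}{d-2}}\right)^{-1}.
\label{eq:all}
\end{equation}
In particular $\Lambda_4=8/9$, $\Lambda_5=(48+6\sqrt{15})/49$, and
$\Lambda_d<(d-2)^2/4$ for all $d\geq4$.
\end{theorem}

The value \eqref{eq:all} is approached by configurations that approximate the
set $\{0\}\cup\{|x|\geq2\}$. The next theorem shows that any loss comes from
regions where $\delta(z)$ is not small compared with $|z|$.

\begin{theorem}[Sharp constant at infinity]
\label{thm:infinity}
For each $d\geq3$ there is a constant $c_d$ such that, for every
configuration $X\subset\R^d$ and every finitely supported $u$,
\begin{equation}
\E_X(u)\geq\int_{\R^d}
\left(\frac{(d-2)^2}{4|z|^2}-c_d\frac{\delta(z)^2}{|z|^4}\right)
|\widetilde u(z)|^2\dd z .
\label{eq:infinity}
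\end{equation}
If $X$ is asymptotically dense, the infimum of $\E_X(u)/\HH_X(u)$ over
nonzero $u$ vanishing on $\{|x|\leq R\}$ tends to $(d-2)^2/4$ as
$R\to\infty$.
\end{theorem}

Theorem~\ref{thm:all} is a case of a nonlinear result. From now on $d\geq2$,
$1<p\leq2$ and $p<d$, and we write
\[
n=d-p,\qquad q=\frac1{p-1},\qquad p'=q+1=\frac p{p-1}.
\]
Let $\Lambda_{d,p}$ be the largest number such that
\[
\E_{X,p}(u):=\sum_{x\sim y}\frac{|F_{xy}|}{|x-y|^{p-1}}|u(x)-u(y)|^p
\geq\Lambda_{d,p}\int_{\R^d}\frac{|\widetilde u(z)|^p}{|z|^p}\dd z
\]
for all configurations and all finitely supported $u$. The corresponding
Euclidean coefficient is $(n/p)^p$. Let $\theta_*$ be the least
$\theta\in[1/p',1)$ satisfying
\begin{equation}
(1-\theta)^{-q}-\bigl(1+(2^n-1)\theta\bigr)^{-q}\geq2nq\theta .
\label{eq:theta}
\end{equation}
It exists because the left side is continuous and tends to infinity as
$\theta\to1$. Set
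\begin{equation}
\kappa_{d,p}=n(1-\theta_*)(nq\theta_*)^{p-1}.
\label{eq:kappa}
\end{equation}

\begin{theorem}[Nonlinear energies]
\label{thm:p}
We have $\Lambda_{d,p}\leq\kappa_{d,p}$, with equality if $p=2$ or $d\leq3$.
Moreover, $\Lambda_{d,p}=(n/p)^p$ if and only if
\begin{equation}
p^{p'}\Bigl(1-\bigl(1+(p-1)2^{n}\bigr)^{-q}\Bigr)\geq2n .
\label{eq:criterion}
\end{equation}
This condition always holds for $d=2$ and never holds for $d\geq4$.
\end{theorem}

For $d=3$ both alternatives occur: \eqref{eq:criterion} holds at $p=5/3$ and
fails at $p=3/2$. On the cubic lattice we recover the sharp inequality of
\cite{Alpay1,Lizama1} and obtain nonlinear counterparts. Here $\|z\|_{p'}$
denotes the $\ell^{p'}$ norm of $z\in\R^d$.

\begin{corollary}[The cubic lattice]
\label{cor:lattice}
Let $u:\Z^d\to\C$ be finitely supported.
\begin{enumerate}
\item[(i)] If $d=3$, then
$\E_{\Z^3}(u)\geq\frac14\HH_{\Z^3}(u)\geq
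\frac14\sum_{x\neq0}|u(x)|^2/|x|^2$.
\item[(ii)] We have
\[
\sum_{x\in\Z^d}\sum_{j=1}^d|u(x+e_j)-u(x)|^p
\geq\Lambda_{d,p}\int_{\R^d}\frac{|\widetilde u(z)|^p}{\|z\|_{p'}^p}\dd z .
\]
Under \eqref{eq:criterion} the coefficient is $(n/p)^p$ and is sharp. This
applies to $\Z^2$ for every $1<p<2$.
\end{enumerate}
\end{corollary}

The proofs reduce everything to one-dimensional objects. A \emph{chain}
$C=(r_i,\ell_i)_{i=1}^N$ consists of radii $0<r_1\leq\dots\leq r_N$ and steps
$\ell_i>0$ such that
\begin{equation}
\sigma_k:=2\sum_{i=1}^k\ell_ir_i-\xi_k^2\geq0\quad(1\leq k\leq N),
\qquad\text{where }\xi_k=\sum_{i=1}^k\ell_i .
\label{eq:chain}
\end{equation}
We put $r_0=\xi_0=\sigma_0=0$. The chain is \emph{straight} if all $\sigma_k$
vanish. Since
\begin{equation}
\sigma_k-\sigma_{k-1}=\ell_k(2r_k-\xi_{k-1}-\xi_k),
\label{eq:increment}
\end{equation}
this means that $r_k=(\xi_{k-1}+\xi_k)/2$ for all $k$. For
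$v=(v_0,\dots,v_N)\in\C^{N+1}$ with $v_N=0$, let
\begin{equation}
E_C(v)=\sum_{i=1}^N\frac{r_i^{d-1}}{\ell_i^{p-1}}|v_i-v_{i-1}|^p,
\qquad
H_C(v)=\sum_{i=1}^N\frac{r_i^n-r_{i-1}^n}{n}|v_{i-1}|^p .
\label{eq:chain-forms}
\end{equation}
Let $K_{d,p}$ be the largest number such that $E_C\geq K_{d,p}H_C$ for every
straight chain.

\begin{proposition}[Exact ray decomposition]
\label{prop:rays}
Let $X$ be a configuration. For almost every $\omega\in\Sph$, the ray
$\{r\omega:r>0\}$ runs through the cells of points $x_0=0,x_1,x_2,\dots$ of
$X$, changing cells at radii $0<r_1<r_2<\cdots$ which tend to infinity. With
$\ell_i=\omega\cdot(x_i-x_{i-1})$, each initial segment
$(r_i,\ell_i)_{i=1}^N$ is a chain. For every finitely supported $u$,
\begin{equation}
\begin{aligned}
\E_{X,p}(u)={}&\int_{\Sph}\sum_{i\geq1}
\frac{r_i^{d-1}}{\ell_i}|x_i-x_{i-1}|^{2-p}|u(x_i)-u(x_{i-1})|^p\dd\omega\\
&+\sum_{\substack{x\sim y\\|x|=|y|}}
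\frac{|F_{xy}|}{|x-y|^{p-1}}|u(x)-u(y)|^p .
\end{aligned}
\label{eq:rays}
\end{equation}
\end{proposition}

For $p=2$ we complete a square at every point of every face. In dimension
three, the reciprocal edge field of \cite{Alpay1} is replaced by the field
\begin{equation}
a_{xy}(z)=\frac{3|z|^2+|2z-y|^2}{3|z|^2+|2z-x|^2}=a_{yx}(z)^{-1},
\qquad z\in F_{xy}.
\label{eq:field}
\end{equation}
Appendix~\ref{app:motivation} explains where it comes from. It corresponds to
$\rho(s)=2+s/2$ in the next statement.

\begin{proposition}[Explicit Hardy weights]
\label{prop:weights}
Let $d\geq3$, and let $\rho\in C^1([0,1])$ satisfy $\rho(s)>\sqrt s$. For
$z\neq0$ in the interior of $V_x$, put
\[
s=\frac{|z-x|^2}{|z|^2},\qquad t=\frac{z\cdot(z-x)}{|z|^2},\qquad
Z=\rho(s)+t .
\]
Then $t^2\leq s\leq1$, and for every finitely supported $u$,
\begin{equation}
\E_X(u)\geq\int_{\R^d}W\,\frac{|\widetilde u|^2}{|z|^2}\dd z,
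\qquad
W=\frac{(d-2)Z-1+t-2(t-s)\rho'(s)}{Z^2}.
\label{eq:weights}
\end{equation}
\end{proposition}

The exact constants require a symmetrization. Along a ray, $\sigma_k$ is the
squared distance from $x_k$ to the ray. The following proposition therefore
says that the worst case occurs when all these points lie on the ray.

\begin{proposition}[Straightening]
\label{prop:straightening}
The inequality $E_C\geq K_{d,p}H_C$ holds for every chain $C$.
\end{proposition}

\begin{proposition}[The constant for straight chains]
\label{prop:straight}
We have $K_{d,p}\leq\kappa_{d,p}$, with equality if $p=2$ or $d\leq3$.
\end{proposition}

\begin{proposition}[Sharpness]
\label{prop:sharpness}
\leavevmode
\begin{enumerate}
\item[(i)] We have $\Lambda_{d,p}\leq K_{d,p}$.
\item[(ii)] Let $d\geq3$, let $X$ be asymptotically dense, and let $R_0>0$.
The infimum of $\E_X(u)/\HH_X(u)$ over nonzero $u$ vanishing on
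$\{|x|\leq R_0\}$ is at most $(d-2)^2/4$.
\end{enumerate}
\end{proposition}

Sections~\ref{sec:rays}--\ref{sec:sharpness} prove the five propositions, and
Section~\ref{sec:main} derives the theorems and the corollary from them.

\begin{remark}[The choice of weight]
The weight in \eqref{eq:energy} is integrated over cells. If $\delta\leq h$
everywhere, its value at $x$ is at least $|V_x|/(|x|+h)^2$. The pointwise
weight $|V_x|/|x|^2$ admits no positive coefficient valid for all
configurations. To see this, add the point $\varepsilon e_1$ to $\Z^d$, take
for $u$ the indicator function of $\{0,\varepsilon e_1\}$, and let
$\varepsilon\to0$.
\end{remark}

\section{Proof of Proposition~\ref{prop:rays}}
\label{sec:rays}

The cells are polytopes forming a locally finite face-to-face tiling, and $0$
is interior to $V_0$. Discard the directions whose ray meets a face of
dimension at most $d-2$, or lies in the bisector of two points of $X$. They
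form a null set. Each remaining ray meets every bisector at most once. It
therefore passes from cell to cell by crossing faces $F_{x_{i-1}x_i}$
transversally. The crossing radii $r_i$ increase to infinity, because the
cells are bounded and the tiling is locally finite.

The function
\[
r\longmapsto|r\omega-x_{i-1}|^2-|r\omega-x_i|^2
=2r\ell_i+|x_{i-1}|^2-|x_i|^2
\]
changes from negative to positive at $r_i$. Hence
\begin{equation}
\ell_i>0,\qquad |x_i|^2-|x_{i-1}|^2=2r_i\ell_i .
\label{eq:bisector}
\end{equation}
Summing and using $x_0=0$, we find $\xi_k=\omega\cdot x_k$ and
\[
\sigma_k=|x_k|^2-(\omega\cdot x_k)^2\geq0 .
\]
So every initial segment is a chain.

Now let $x\sim y$. If $|x|=|y|$, then $F_{xy}$ lies in a hyperplane through
the origin and meets none of the remaining rays. Such edges give the second
line of \eqref{eq:rays}. If $|x|\neq|y|$, the hyperplane misses the origin,
and $z=r\omega\mapsto\omega$ is injective on $F_{xy}$. The unit normal of the
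face is $(y-x)/|y-x|$, so its surface element is
\[
\mathrm dS=r^{d-1}\frac{|x-y|}{|\omega\cdot(y-x)|}\dd\omega .
\]
Multiply by $|x-y|^{1-p}|u(x)-u(y)|^p$, integrate over the directions that
meet $F_{xy}$, and sum over the edges. This gives the first line of
\eqref{eq:rays}.\qed

\section{Proof of Proposition~\ref{prop:weights}}
\label{sec:weights}

We use an $\ell^p$ form of the two-point completion of squares in
\cite{Alpay1}.

\begin{lemma}
\label{lem:two-point}
Let $A,B,L>0$ satisfy $A^{-q}\geq L+B^{-q}$. Then, for $\zeta,\zeta'\in\C$,
\[
L^{1-p}|\zeta-\zeta'|^p\geq A|\zeta|^p-B|\zeta'|^p .
\]
\end{lemma}

\begin{proof}
By H\"older's inequality,
\[
|\zeta|^p\leq\bigl(|\zeta-\zeta'|+|\zeta'|\bigr)^p
\leq(L+B^{-q})^{p-1}\bigl(L^{1-p}|\zeta-\zeta'|^p+B|\zeta'|^p\bigr),
\]
and $(L+B^{-q})^{p-1}\leq A^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
The bounds $t^2\leq s\leq1$ follow from the Cauchy--Schwarz inequality and
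\eqref{eq:basic}. Thus $Z\geq\min_{[0,1]}(\rho(s)-\sqrt s)>0$.

Fix a ray as in Proposition~\ref{prop:rays}, and put $v_i=u(x_i)$ and
$G(r)=r^{d-2}/Z(r\omega)$. On $(r_i,r_{i+1})$ we have $t=1-\xi_i/r$ and
$s=|r\omega-x_i|^2/r^2$. Therefore
\[
r\frac{\mathrm dt}{\mathrm dr}=1-t,\qquad
r\frac{\mathrm ds}{\mathrm dr}=2(t-s),\qquad
G'(r)=r^{d-3}W .
\]
The function $s=\delta^2/r^2$ is continuous at $r_i$, while $t$ drops there
by $\ell_i/r_i$. Hence the one-sided limits of $Z$ along the ray satisfy
\[
Z(r_i-)=\frac{\ell_i}{r_i}+Z(r_i+).
\]
Apply Lemma~\ref{lem:two-point} with $p=2$, $L=\ell_i/r_i$, $A=1/Z(r_i-)$ and
$B=1/Z(r_i+)$. After multiplication by $r_i^{d-2}$, it gives
\[
\frac{r_i^{d-1}}{\ell_i}|v_i-v_{i-1}|^2
\geq G(r_i-)|v_{i-1}|^2-G(r_i+)|v_i|^2 .
\]
Only finitely many $v_i$ are nonzero, and $G(0+)=0$. Summing yields
\[
\begin{aligned}
\sum_{i\geq1}\frac{r_i^{d-1}}{\ell_i}|v_i-v_{i-1}|^2
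&\geq\sum_{i\geq0}\bigl(G(r_{i+1}-)-G(r_i+)\bigr)|v_i|^2\\
&=\int_0^\infty W|\widetilde u(r\omega)|^2r^{d-3}\dd r .
\end{aligned}
\]
Integrating over $\omega$ and using \eqref{eq:rays} proves
\eqref{eq:weights}.
\end{proof}

\section{Proof of Proposition~\ref{prop:straightening}}
\label{sec:straightening}

Put $M(C)=\max\{H_C(v):E_C(v)\leq1\}$. This quantity is defined for all
ordered positive radii and positive steps, whether or not \eqref{eq:chain}
holds. The following lemma is modeled on Kingman's log-convexity theorem for
the spectral radius \cite{Kingman}.

\begin{lemma}
\label{lem:convex}
For fixed steps, $M$ is a convex function of $(\log r_1,\dots,\log r_N)$ and
a nonincreasing function of $r_N$.
\end{lemma}

\begin{proof}
Replacing $v_k$ by $\sum_{i>k}|v_i-v_{i-1}|$ preserves $E_C$ and does not
decrease $H_C$. So it suffices to maximize over the vectors
\[
v_k=\sum_{i>k}\Delta_i,\qquad
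\Delta_i=\tau_i\,\ell_i^{1/p'}r_i^{-(d-1)/p},\qquad
\tau_i\geq0,\quad\sum_i\tau_i^p=1 .
\]
The set of parameters $\tau$ does not depend on the radii. Summation by parts
gives
\begin{equation}
H_C(v)=\frac1n\sum_{i=1}^Nr_i^n(v_{i-1}^p-v_i^p)
=\frac pn\sum_{i=1}^Nr_i^n\Delta_i\int_0^1(v_i+y\Delta_i)^{p-1}\dd y .
\label{eq:by-parts}
\end{equation}
Fix $\tau$. The functions of $(\log r_i)_i$ that are log-convex or
identically zero form a class closed under sums, products, positive powers
and integration in a parameter. This class contains $r_i^n$ and $\Delta_i$,
so it contains \eqref{eq:by-parts}. Thus $M$ is a supremum of convex
functions.

The terms with $i<N$ in \eqref{eq:by-parts} depend on $r_N$ only through
$\Delta_N$, and are nonincreasing in $r_N$. The last term equals
$\tau_N^p\ell_N^{p-1}r_N^{1-p}/n$, which is also nonincreasing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:straightening}]
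We transform any chain into a straight one without decreasing $M$. Suppose
that the chain is not straight, and let $k$ be the first index with
$\sigma_k>0$. By \eqref{eq:increment},
\[
r_k>r_k^*:=\tfrac12(\xi_{k-1}+\xi_k)>r_{k-1},
\]
and $\sigma_k$ becomes zero when $r_k$ is lowered to $r_k^*$. We apply one of
three operations.

\emph{(a) Two radii coincide, say $r_i=r_{i+1}$.} Then $v_i$ does not occur
in $H_C$, and
\[
\min_{v_i}\left(\frac{|v_i-v_{i-1}|^p}{\ell_i^{p-1}}
+\frac{|v_{i+1}-v_i|^p}{\ell_{i+1}^{p-1}}\right)
=\frac{|v_{i+1}-v_{i-1}|^p}{(\ell_i+\ell_{i+1})^{p-1}} .
\]
Merge the two pairs into $(r_i,\ell_i+\ell_{i+1})$. This deletes $\sigma_i$
and preserves the other $\sigma_j$. The result is a shorter chain with the
same $M$.

\emph{(b) The radii are distinct and $k=N$.} Lower $r_N$ to $r_N^*$. The
chain becomes straight, and $M$ does not decrease by Lemma~\ref{lem:convex}.

\emph{(c) The radii are distinct and $k<N$.} Keep all other data fixed and
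set
\[
r_k(y)=r_k\exp\Bigl(\frac{y}{\ell_kr_k}\Bigr),\qquad
r_{k+1}(y)=r_{k+1}\exp\Bigl(-\frac{y}{\ell_{k+1}r_{k+1}}\Bigr).
\]
By convexity of the exponential, for every real $y$,
\[
\ell_kr_k(y)+\ell_{k+1}r_{k+1}(y)\geq\ell_kr_k+\ell_{k+1}r_{k+1}.
\]
Hence $\sigma_j(y)\geq\sigma_j\geq0$ for $j>k$, while $\sigma_j(y)=0$ for
$j<k$. As $y$ increases from $0$, we keep a chain up to the value $y_+>0$ at
which $r_k(y)=r_{k+1}(y)$. As $y$ decreases, we keep a chain down to the
first value $y_-<0$ at which $r_k(y)=r_k^*$ or, if $k+2\leq N$,
$r_{k+1}(y)=r_{k+2}$. The logarithms of the radii are affine in $y$. By
Lemma~\ref{lem:convex}, the value of $M$ at one of $y_\pm$ is at least its
value at $0$. Move to that endpoint, and apply (a) if two radii now coincide.

Each operation either shortens the chain, or keeps its length and increases
the number of initial zeros in $(\sigma_j)$. The process therefore ends at a
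straight chain $C'$, and $M(C)\leq M(C')$. Since $K_{d,p}M(C')\leq1$, the
proposition follows.
\end{proof}

\section{Proof of Proposition~\ref{prop:straight}}
\label{sec:straight}

For $\theta\in[1/p',1)$, put $\gamma=nq\theta$ and
\begin{equation}
J(s)=\gamma^{p-1}(1-\theta+\theta s^n),\qquad
\Psi(\varepsilon)=J(1-\varepsilon)^{-q}-J(1+\varepsilon)^{-q}-2\varepsilon .
\label{eq:J}
\end{equation}
Condition \eqref{eq:theta} says that $\Psi(1)\geq0$. For $\theta=\theta_*$ we
have $\kappa_{d,p}=nJ(0)$. We first evaluate $\theta_*$ in the quadratic
case.

\begin{lemma}
\label{lem:quadratic}
If $p=2$ and $d\geq4$, then $n(1-\theta_*)=\alpha_d$ and
\begin{equation}
\kappa_{d,2}=\alpha_d(n-\alpha_d)=\frac n2-2^{-n}\alpha_d^2 .
\label{eq:quadratic}
\end{equation}
\end{lemma}

\begin{proof}
Write $\alpha=n(1-\theta)\in(0,n/2]$, so that $\gamma=n-\alpha$. Clearing
denominators turns \eqref{eq:theta} into
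\[
(1-2^{-n})\alpha^2-n\alpha+\frac n2\geq0 .
\]
This quadratic is positive at $0$. Since $n\geq2$, it is negative at $n/2$.
The largest admissible $\alpha$ is thus its smaller root, which is
$\alpha_d$. Formula \eqref{eq:kappa} and the equation for the root give
\eqref{eq:quadratic}.
\end{proof}

The main point is that the single condition at $\varepsilon=1$ controls all
$\varepsilon$.

\begin{lemma}
\label{lem:endpoint}
Let $\theta=\theta_*$, and suppose that $p=2$ or $d\leq3$. Then $\Psi\geq0$
on $[0,1]$. If $n\leq1$, then $\theta_*=1/p'$.
\end{lemma}

\begin{proof}
Let $g(s)=s^{n-1}(1-\theta+\theta s^n)^{-q-1}$. Then $(J^{-q})'=-g$ and
$g(1)=1$. Hence
\[
\Psi'(\varepsilon)=g(1-\varepsilon)+g(1+\varepsilon)-2,
\qquad\Psi(0)=\Psi'(0)=0 .
\]
If $d\leq3$, then $n<2$. So the following three cases suffice.

\emph{Case 1: $n\leq1$.} Both factors of $g$ are log-convex on $(0,\infty)$,
the second because $1-\theta+\theta s^n$ is concave. Thus $g$ is convex and
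$\Psi'\geq0$. This holds for every $\theta$, so $\theta_*=1/p'$.

\emph{Case 2: $1<n<2$.} We show that $\Psi$ is convex on $[0,\varepsilon_0]$
and concave on $[\varepsilon_0,1]$ for some $\varepsilon_0\in[0,1]$. Together
with $\Psi(0)=\Psi'(0)=0$ and $\Psi(1)\geq0$, this gives the claim.

Define $w=w(s)>0$ by $\sinh^2w=\theta s^n/(1-\theta)$. Since $n<2$, the
function $w(s)$ is increasing and concave. Let $w_0=w(s_0)$ be determined by
$\sinh^2w_0=(n-1)/(nq+1)$. Differentiation gives, with a constant $c>0$,
\[
-g'(s)=c\,(\sinh w)^{2-4/n}(\cosh w)^{-2q-4}\sinh(w-w_0)\sinh(w+w_0).
\]
Also $g'(1)=n-1-p'n\theta\leq-1$, so $s_0<1$. It follows that
\[
\Psi''(\varepsilon)=g'(1+\varepsilon)-g'(1-\varepsilon)<0
\qquad\text{for }1-s_0\leq\varepsilon<1 .
\]
For $s>s_0$, write $\log(-g'(s))=\chi(w(s))$. Then
\[
\chi'(w)=\coth(w-w_0)+\coth(w+w_0)+\Bigl(2-\frac4n\Bigr)\coth w
-(2q+4)\tanh w .
\]
On $(0,\infty)$, the expansion $\coth w=1+2\sum_{k\geq1}e^{-2kw}$ shows that
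$\coth''$ is positive and convex. Moreover $\tanh''<0$ there. Consequently
\[
\chi'''(w)\geq\Bigl(4-\frac4n\Bigr)\coth''w-(2q+4)\tanh''w>0 .
\]
So $\chi'$ is strictly convex. It has a finite limit at infinity, and is
therefore decreasing.

On $(0,1-s_0)$, the sign of $\Psi''$ is that of
$D(\varepsilon)=\chi(w_-)-\chi(w_+)$, where $w_\pm=w(1\pm\varepsilon)$.
Suppose that $D(\varepsilon)=0$. Then $\chi'$ has integral zero over
$[w_-,w_+]$, and strict convexity gives $\chi'(w_-)+\chi'(w_+)>0$. In
particular $\chi'(w_-)>0$. Since $w'(1-\varepsilon)\geq w'(1+\varepsilon)>0$,
\[
\begin{aligned}
-D'(\varepsilon)&=\chi'(w_-)w'(1-\varepsilon)+\chi'(w_+)w'(1+\varepsilon)\\
&\geq\bigl(\chi'(w_-)+\chi'(w_+)\bigr)w'(1+\varepsilon)>0 .
\end{aligned}
\]
Hence $D$ has at most one zero in $(0,1-s_0)$, and there it passes from
positive to negative. This proves that $\varepsilon_0$ exists.

\emph{Case 3: $p=2$ and $n=d-2\geq2$.} Here $J(s)=m+bs^n$ with
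$m=\alpha_d\gamma/n$ and $b=\gamma^2/n$. Put $\beta=m^2/b=\alpha_d^2/n<1$. By
\eqref{eq:quadratic},
\begin{equation}
1-2m=2^{1-n}\beta .
\label{eq:beta}
\end{equation}
Set $y=\varepsilon^2$ and write
$(1\pm\varepsilon)^n=T_n(y)\pm\varepsilon S_n(y)$, where
\[
T_n(y)=\sum_k\binom n{2k}y^k,\qquad S_n(y)=\sum_k\binom n{2k+1}y^k .
\]
Then
$J(1-\varepsilon)J(1+\varepsilon)\Psi(\varepsilon)=2\varepsilon bP(y)$, with
\[
P(y)=S_n(y)-2mT_n(y)-\beta-b(1-y)^n .
\]
Since $m+b=\gamma$, we have $P(0)=n-(m+b)^2/b=0$. Pascal's rule gives
$S_n-T_n=(1-y)S_{n-1}$, and $T_n(1)=2^{n-1}$. Using \eqref{eq:beta}, we
obtain
\[
\begin{aligned}
\frac{P(y)}{1-y}
&=S_{n-1}(y)-\frac{\beta}{2^{n-1}}\frac{T_n(1)-T_n(y)}{1-y}-b(1-y)^{n-1}\\
&=\sum_{0\leq j\leq n/2-1}
\left[\binom{n-1}{2j+1}-\frac{\beta}{2^{n-1}}\sum_{k>j}\binom n{2k}\right]y^j
-b(1-y)^{n-1}.
\end{aligned}
\]
Each bracket is at least $1-\beta>0$. So the right side is increasing on
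$[0,1)$. It vanishes at $0$, and therefore $P\geq0$ on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:straight}]
\emph{Lower bound.} Assume that $p=2$ or $d\leq3$, and take
$\theta=\theta_*$. In a straight chain,
\[
\xi_{i-1}=r_i(1-\varepsilon_i),\qquad\xi_i=r_i(1+\varepsilon_i),
\qquad\varepsilon_i=\frac{\ell_i}{2r_i}\in(0,1].
\]
Put $G_i(r)=J(0)r^n+\gamma^{p-1}\theta\xi_i^n$, which equals $r^nJ(\xi_i/r)$
for $r>0$. By Lemma~\ref{lem:endpoint}, we may apply
Lemma~\ref{lem:two-point} with $L=2\varepsilon_i$, $A=J(1-\varepsilon_i)$ and
$B=J(1+\varepsilon_i)$. Multiplying by $r_i^n$ gives
\[
\frac{r_i^{d-1}}{\ell_i^{p-1}}|v_i-v_{i-1}|^p
\geq G_{i-1}(r_i)|v_{i-1}|^p-G_i(r_i)|v_i|^p .
\]
Since $v_N=0$ and $G_0(0)=0$, summation gives
\[
E_C(v)\geq\sum_{i=1}^N\bigl(G_{i-1}(r_i)-G_{i-1}(r_{i-1})\bigr)|v_{i-1}|^p
=nJ(0)H_C(v).
\]
Thus $K_{d,p}\geq\kappa_{d,p}$.

\emph{Upper bound.} Now let $(d,p)$ be any admissible pair, and let
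$f\in C_c^1([2,\infty))$. Take a sufficiently long straight chain with
$\xi_i=2+(i-1)h$ for $i\geq1$, and put $v_0=1$ and $v_i=f(\xi_i)$. Here
$r_1=1$ and $\ell_1=2$. As $h\to0$, the forms \eqref{eq:chain-forms} converge
to
\[
\begin{aligned}
E(f)&=2^{1-p}|1-f(2)|^p+\int_2^\infty|f'|^pr^{d-1}\dd r,\\
H(f)&=\frac{1+(2^n-1)|f(2)|^p}{n}+\int_2^\infty|f|^pr^{n-1}\dd r .
\end{aligned}
\]
Hence $E(f)\geq K_{d,p}H(f)$. By cutting off at infinity, this extends to
$f(r)=\tau(r/2)^{-\gamma}$ for any $\gamma>n/p$ and $0<\tau<1$. For this $f$
the integral in $H(f)$ is $2^n\tau^p/(p\gamma-n)$, and the integral in $E(f)$
is $\gamma^p$ times as large. Letting $\gamma\downarrow n/p$ gives
$K_{d,p}\leq(n/p)^p$. This is the required bound if $\theta_*=1/p'$.

If $\theta_*>1/p'$, take $\theta=\theta_*$ and $\gamma=nq\theta_*>n/p$. Then
$\Psi(1)=0$ by minimality of $\theta_*$. Since
$\gamma^p-\kappa_{d,p}=\gamma^{p-1}(p\gamma-n)$, we find
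\[
E(f)-\kappa_{d,p}H(f)=2^{1-p}(1-\tau)^p+J(2)\tau^p-J(0).
\]
Choose $\tau=(J(0)/J(2))^q$. Then $1-\tau=2J(0)^q$, and the right side equals
$-J(0)^{q+1}\Psi(1)=0$. Therefore $K_{d,p}\leq\kappa_{d,p}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:sharpness}}
\label{sec:sharpness}

(i) Fix a straight chain $C$ and a nonzero vector $v$ with $v_N=0$. For
$k>N$, put $\xi_k=\xi_N+k-N$ and $v_k=0$. Given $0<\eta<1$, choose a finite
set $\Omega\subset\Sph$ such that
\[
c(\omega):=\max_{e\in\Omega}e\cdot\omega\geq1-\eta
\qquad\text{for all }\omega\in\Sph .
\]
Define
\[
X=\{\xi_ke:k\geq0,\ e\in\Omega\},\qquad u(\xi_ke)=v_k .
\]
We have $|r\omega-\xi_ke|^2=r^2-2r\xi_k\,e\cdot\omega+\xi_k^2$. This is
minimized by taking $e\cdot\omega=c(\omega)$ and $\xi_k$ nearest to
$rc(\omega)$. In particular the cells are bounded, so $X$ is a configuration.

For almost every $\omega$ the maximizing $e$ is unique, and the ray visits
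the cells of $x_i=\xi_ie$. In terms of the data $(r_i,\ell_i)$ of $C$, its
crossing radii are $r_i/c(\omega)$, its steps are $c(\omega)\ell_i$, and
$|x_i-x_{i-1}|=\ell_i$. The second line of \eqref{eq:rays} vanishes because
$u$ is radial. Thus
\[
\E_{X,p}(u)=E_C(v)\int_{\Sph}c^{-d}\dd\omega,
\qquad
\int_{\R^d}\frac{|\widetilde u|^p}{|z|^p}\dd z
=H_C(v)\int_{\Sph}c^{-n}\dd\omega .
\]
It follows that $\Lambda_{d,p}\leq(1-\eta)^{-p}E_C(v)/H_C(v)$. Let $\eta\to0$
and take the infimum over $C$ and $v$.

(ii) Fix a nonzero $f\in C_c^\infty((1,\infty))$. For integers $R\geq R_0$,
put $f_R(y)=f(y/R)$ and $u_R(x)=f_R(|x|)$. By assumption,
\[
\eta_R:=\sup_{|z|\geq R/2}\frac{\delta(z)}{|z|}\longrightarrow0 .
\]
Along a ray, \eqref{eq:bisector} says that
$\int_{|x_{i-1}|}^{|x_i|}y\dd y=r_i\ell_i$. The Cauchy--Schwarz inequality
therefore gives
\[
\frac{r_i^{d-1}}{\ell_i}|u_R(x_i)-u_R(x_{i-1})|^2
\leq r_i^d\int_{|x_{i-1}|}^{|x_i|}|f_R'(y)|^2\frac{\mathrm dy}{y}.
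\]
The right side vanishes unless $|x_i|>R$. In that case $r_i>R/2$ by
\eqref{eq:basic}, so
$|x_{i-1}|\geq r_i-\delta(r_i\omega)\geq(1-\eta_R)r_i$. Since $u_R$ is
radial, \eqref{eq:rays} yields, for large $R$,
\[
R^{2-d}\E_X(u_R)\leq(1-\eta_R)^{-d}\,|\Sph|
\int_0^\infty|f'(y)|^2y^{d-1}\dd y .
\]
Asymptotic density also gives $\widetilde u_R(Rz)\to f(|z|)$ for almost every
$z$. By Fatou's lemma,
\[
\liminf_{R\to\infty}R^{2-d}\HH_X(u_R)
\geq|\Sph|\int_0^\infty|f(y)|^2y^{d-3}\dd y>0 .
\]
So the upper limit of $\E_X(u_R)/\HH_X(u_R)$ is at most the Rayleigh quotient
of $f(|z|)$ in \eqref{eq:continuous}. The infimum of this quotient over $f$
is $(d-2)^2/4$.\qed

\section{Proof of Theorems~\ref{thm:three}--\ref{thm:p} and
Corollary~\ref{cor:lattice}}
\label{sec:main}

\begin{proof}[Proof of Theorems~\ref{thm:three} and \ref{thm:infinity}]
Put $a=(d-2)/2$ and $\rho(s)=1/a+s/2+\beta s^2$, with $\beta\geq0$ to be
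chosen. The weight in \eqref{eq:weights} becomes
\begin{equation}
W=a^2+\frac{s-4\beta s(t-s)-a^2(t+s/2+\beta s^2)^2}{Z^2}.
\label{eq:W}
\end{equation}
Recall that $t^2\leq s=\delta(z)^2/|z|^2\leq1$.

For $d=3$, take $\beta=0$. Then $\rho\geq2$, $Z\leq7/2$ and
$|t+s/2|\leq\frac32\sqrt s$. Hence
\[
W\geq\frac14+\frac4{49}\Bigl(1-\frac9{16}\Bigr)s=\frac14+\frac s{28},
\]
which proves \eqref{eq:three}. If $X$ is asymptotically dense,
Proposition~\ref{prop:sharpness}(ii) then gives $\lambda(X)=1/4$.

For general $d$, take $\beta=a^3$. With $y=a\sqrt s$ we have
$a(\rho(s)-\sqrt s)\geq1+y^4-y>0$. So Proposition~\ref{prop:weights} applies,
and $Z$ has a positive lower bound depending only on $d$. The numerator in
\eqref{eq:W} is $O(s)$, and \eqref{eq:infinity} follows. If $u$ vanishes on
$\{|x|\leq R\}$, then $\widetilde u$ vanishes on $\{|z|\leq R/2\}$ by
\eqref{eq:basic}. With $\eta_R$ as in Section~\ref{sec:sharpness}, this gives
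$\E_X(u)\geq(a^2-c_d\eta_R^2)\HH_X(u)$. The matching upper bound is
Proposition~\ref{prop:sharpness}(ii).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:all} and \ref{thm:p}]
Fix $X$, $u$ and a ray as in Proposition~\ref{prop:rays}. Choose $N\geq1$
such that $v_i=u(x_i)$ vanishes for $i\geq N$, and let
$C=(r_i,\ell_i)_{i=1}^N$. Since $p\leq2$ and $|x_i-x_{i-1}|\geq\ell_i$, the
integrand in \eqref{eq:rays} is at least $E_C(v)$. By
Proposition~\ref{prop:straightening},
\[
E_C(v)\geq K_{d,p}H_C(v)
=K_{d,p}\int_0^\infty|\widetilde u(r\omega)|^pr^{n-1}\dd r .
\]
Integration over $\omega$ gives $\Lambda_{d,p}\geq K_{d,p}$. With
Proposition~\ref{prop:sharpness}(i), we conclude that
\begin{equation}
\Lambda_{d,p}=K_{d,p}.
\label{eq:reduction}
\end{equation}
The first assertion of Theorem~\ref{thm:p} is now
Proposition~\ref{prop:straight}. Theorem~\ref{thm:all} follows from
Lemma~\ref{lem:quadratic} for $d\geq4$, and from Theorem~\ref{thm:three} for
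$d=3$.

Condition \eqref{eq:criterion} is \eqref{eq:theta} at $\theta=1/p'$,
multiplied by $p$. The function $n(1-\theta)(nq\theta)^{p-1}$ equals
$(n/p)^p$ at $1/p'$ and decreases strictly on $[1/p',1)$. So if
\eqref{eq:criterion} fails, then $\Lambda_{d,p}\leq\kappa_{d,p}<(n/p)^p$. If
it holds, then $2n<p^{p'}\leq4$, because $p^{p'}$ increases with $p$. This
forces $d\leq3$, and hence $\Lambda_{d,p}=\kappa_{d,p}=(n/p)^p$. For $d=2$ we
have $n<1$, so \eqref{eq:criterion} holds by Lemma~\ref{lem:endpoint}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
(i) By Theorem~\ref{thm:three}, it suffices to show that the mean of
$|z|^{-2}$ over the unit cube centered at $x\in\Z^3\setminus\{0\}$ is at
least $1/\nu$, where $\nu=|x|^2$. If $\nu=1$, Jensen's inequality in the two
transverse variables bounds the mean below by
\[
\int_{1/2}^{3/2}\frac{\mathrm dy}{y^2+1/6}
=\sqrt6\arctan\frac{2\sqrt6}{11}
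\geq\frac{12}{11}\Bigl(1-\frac8{121}\Bigr)>1 .
\]
Let $\nu\geq2$, and denote means over the cube by $\langle\cdot\rangle$. Put
$Y=|z|^2$, $\mu=\langle Y\rangle=\nu+1/4$ and $D=Y-\mu$. Then
\[
\mu_2:=\langle D^2\rangle=\frac\nu3+\frac1{60},\qquad
\langle D^3\rangle=\frac\nu{15}+\frac1{1260}.
\]
By the Cauchy--Schwarz inequality,
$\langle D^4/Y\rangle\geq\mu_2^2/\mu\geq\mu_2/5\geq\langle D^3\rangle$.
Averaging the identity
\[
\frac1Y=\frac1\mu-\frac D{\mu^2}+\frac{D^2}{\mu^3}-\frac{D^3}{\mu^4}
+\frac{D^4}{\mu^4Y}
\]
therefore gives
\[
\Bigl\langle\frac1Y\Bigr\rangle-\frac1\nu
\geq\frac{4\nu\mu_2-\mu^2}{4\nu\mu^3}
=\frac{\nu^2/3-13\nu/30-1/16}{4\nu\mu^3}>0 .
\]

(ii) On $\Z^d$, almost every ray crosses the faces normal to $e_j$ at the
radii $(k-\frac12)/|\omega_j|$, $k\geq1$. At such a crossing,
$|x_i-x_{i-1}|=1$ and $\ell_i=|\omega_j|$. Keep the radii, but replace this
step by
\[
\widehat\ell_i=\frac{\pi_j}{|\omega_j|},\qquad\text{where }
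\pi_j=\frac{|\omega_j|^{p'}}{\|\omega\|_{p'}^{p'}} .
\]
Suppose that $k_j$ of the first $k$ faces are normal to $e_j$. Since
$\sum_j\pi_j=1$,
\[
2\sum_{i\leq k}\widehat\ell_ir_i=\sum_j\pi_j\frac{k_j^2}{\omega_j^2}
\geq\Bigl(\sum_j\pi_j\frac{k_j}{|\omega_j|}\Bigr)^2
=\Bigl(\sum_{i\leq k}\widehat\ell_i\Bigr)^2 .
\]
Thus $\widehat C=(r_i,\widehat\ell_i)_{i=1}^N$ is a chain. Moreover
$1/\ell_i=\|\omega\|_{p'}^{-p}\,\widehat\ell_i^{\,1-p}$. With $N$ and $v$ as
in the preceding proof, the integrand in \eqref{eq:rays} equals
$\|\omega\|_{p'}^{-p}E_{\widehat C}(v)$. The inequality follows from
Proposition~\ref{prop:straightening} and \eqref{eq:reduction} by integration
over $\omega$.

For sharpness, take a nonzero $f\in C_c^\infty((0,\infty))$ and put
$\varphi(z)=f(\|z\|_{p'})$. Then $\varphi\in C_c^1(\R^d)$ and
$\sum_j|\partial_j\varphi|^p=|f'(\|z\|_{p'})|^p$. By convergence of Riemann
sums, the quotient of $u(x)=\varphi(x/R)$ tends to
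\[
\int_0^\infty|f'|^py^{d-1}\dd y\Big/\int_0^\infty|f|^py^{n-1}\dd y
\]
as $R\to\infty$. The infimum of this expression is the classical constant
$(n/p)^p$.
\end{proof}

\begin{remark}[Further problems]
For $d\geq4$ and $p<2$ we have proved the reduction \eqref{eq:reduction} and
the bound $\Lambda_{d,p}\leq\kappa_{d,p}$, but not equality. Equality would
follow from an extension of Lemma~\ref{lem:endpoint}. The constants for $p>2$
are not determined here. We also do not know whether the coefficient $1/4$ in
dimension three persists when the pole is not a point of $X$.
\end{remark}

\appendix
\section{Motivation for the field on the faces}
\label{app:motivation}

This appendix is not needed for the proofs. The edge field in \cite{Alpay1}
imitates the ratio $h(y)/h(x)$, where $h(z)=|z|^{-a}$ and $a=(d-2)/2$. On an
irregular set there are no opposite neighbors to pair, and the sum of such
ratios over the edges at a vertex is hard to control. We instead fix a point
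$z\in F_{xy}$ and replace $h$ by its tangent plane at $z$. The value of this
affine function at $x$ is
\[
h(z)+\nabla h(z)\cdot(x-z)=a\,h(z)\Bigl(\frac1a+t\Bigr),
\]
with $t$ as in Proposition~\ref{prop:weights}. The ratio of the values at $y$
and $x$ is reciprocal. The sum over the edges at $x$ now becomes a flux
through $\partial V_x$, and hence an integral over $V_x$.

The same is true if $1/a$ is replaced by a function $\rho(s)$, because $s$
takes the same value on both sides of a Voronoi face. For $\rho(s)=1/a+cs$,
formula \eqref{eq:weights} gives
\[
W=a^2+\frac{(1-2c)t+2cs-a^2(t+cs)^2}{Z^2}.
\]
Since $t$ takes both signs and can be as large as $\sqrt s$, a pointwise
bound $W\geq a^2$ forces $c=1/2$. For small $s$ the numerator is then
$s-a^2t^2$ to leading order. This is positive for all $t^2\leq s$ with $s>0$
exactly when $a<1$, that is, when $d=3$. In that dimension
\[
Z=2+\frac s2+t=\frac{3|z|^2+|2z-x|^2}{2|z|^2},
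\]
and the ratio of the values of $Z$ on the two sides of a face is
\eqref{eq:field}.

\begin{thebibliography}{99}

\bibitem{Alpay1}
N.~Alpay, \emph{The sharp discrete Hardy inequality on $\Z^3$}, arXiv
preprint, August 2026.

\bibitem{Alpay2}
N.~Alpay, \emph{Sharp discrete Hardy constants in low dimensions},
arXiv:2610.05421.

\bibitem{CFL}
N.~H. Christ, R.~Friedberg and T.~D. Lee, \emph{Weights of links and
plaquettes in a random lattice}, Nuclear Phys. B \textbf{210} (1982),
337--346.

\bibitem{DFIMPZ}
F.~Della Pietra, G.~Fantuzzi, L.~I. Ignat, A.~L. Masiello, G.~Paoli and
E.~Zuazua, \emph{Finite element approximation of the Hardy constant},
arXiv:2308.01580.

\bibitem{EGH}
R.~Eymard, T.~Gallou\"et and R.~Herbin, \emph{Finite volume methods},
Handbook of Numerical Analysis, Vol.~VII, North-Holland, 2000, 713--1020.

\bibitem{GG}
A.~Glitzky and J.~A. Griepentrog, \emph{Discrete Sobolev--Poincar\'e
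inequalities for Voronoi finite volume approximations}, SIAM J. Numer. Anal.
\textbf{48} (2010), 372--391.

\bibitem{Gupta2023}
S.~Gupta, \emph{Hardy and Rellich inequality on lattices}, Calc. Var. Partial
Differential Equations \textbf{62} (2023), Paper No.~81.

\bibitem{Gupta2026}
S.~Gupta, \emph{Sharp asymptotics for higher-order Hardy constants on
lattices}, arXiv:2607.15181.

\bibitem{HuangYe}
X.~Huang and D.~Ye, \emph{Asymptotically sharp Hardy--Rellich inequalities on
lattices}, arXiv:2607.23057.

\bibitem{KL}
L.~Kapitanski and A.~Laptev, \emph{On continuous and discrete Hardy
inequalities}, J. Spectr. Theory \textbf{6} (2016), 837--858.

\bibitem{KellerLemm}
M.~Keller and M.~Lemm, \emph{Optimal Hardy weights on the Euclidean lattice},
Trans. Amer. Math. Soc. \textbf{376} (2023), 6033--6062.

\bibitem{KPP}
M.~Keller, Y.~Pinchover and F.~Pogorzelski, \emph{Optimal Hardy inequalities
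for Schr\"odinger operators on graphs}, Comm. Math. Phys. \textbf{358}
(2018), 767--790.

\bibitem{Kingman}
J.~F.~C. Kingman, \emph{A convexity property of positive matrices}, Quart. J.
Math. Oxford Ser.~(2) \textbf{12} (1961), 283--284.

\bibitem{Lizama1}
C.~Lizama, \emph{Sharp discrete Hardy constants in dimensions three and four
and strict upper bounds from dimension nine}, arXiv:2608.30831.

\bibitem{Lizama2}
C.~Lizama, \emph{Hardy inequalities on the positive integer lattice: a
dimensional transition}, arXiv:2610.32858.

\bibitem{Lizama3}
C.~Lizama, \emph{Hardy transitions on product lattices}, arXiv:2611.02206.

\bibitem{RS}
G.~Rozenblum and M.~Solomyak, \emph{On the spectral estimates for the
Schr\"odinger operator on $\Z^d$, $d\geq3$}, J. Math. Sci. (N.Y.)
\textbf{159} (2009), 241--263.

\end{thebibliography}

\end{document}
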